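\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\0}{\mathbf 0}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\title{Hypersurface Singularities and the Monodromy of a Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\^e and Massey proved that, for a function on $\C^{n+1}$ with a curve of critical points, the $(n-1)$-st reduced Betti number of the Milnor fiber, over $\Q$ or $\Z/p\Z$, reaches the L\^e number $\lambda^1$ only for a $\mu$-constant family. We give a short proof which needs no swing, Cerf diagram, or intersection diagram, and which does not assume the non-splitting theorem.
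\end{abstract}

\section{Introduction and Earlier Proofs}

Consider a complex analytic germ $f:(\C^{n+1},\0)\to(\C,0)$, $n\ge1$, in coordinates $z_0,\dots,z_n$, and write $f_t$ for its restriction to the hyperplane $V(z_0-t)$. Our standing hypotheses are $\dim_\0\Sigma f=1$ and $\dim_\0\Sigma f_0=0$. The Milnor fibers of $f$ and $f_0$ at the origin are $F_f$ and $F_{f_0}=F_f\cap V(z_0)$, and $\mu$ is the Milnor number of $f_0$.

The equations $\partial f/\partial z_1=\dots=\partial f/\partial z_n=0$ define a one-dimensional cycle $\Gamma+\sum_\nu\mu^\circ_\nu\,\nu$. Here $\nu$ runs through the branches of $\Sigma f$, and the polar curve $\Gamma$ collects the other branches. Put
\[
\lambda^1=\sum_\nu\mu^\circ_\nu\,(\nu\cdot V(z_0))_\0,\qquad
\gamma^1=(\Gamma\cdot V(z_0))_\0,\qquad
\lambda^0=(\Gamma\cdot V(\partial f/\partial z_0))_\0 .
\]
For small $t\ne0$, the Milnor numbers of the critical points of $f_t$ on $\Sigma f$ add up to $\lambda^1$, and those of the other critical points add up to $\gamma^1$. In particular, $\mu=\lambda^1+\gamma^1$.

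Besides the existence of the Milnor fibration, we quote only one fact about non-isolated singularities. It is L\^e's local Lefschetz theorem \cite{leattach} (see also \cite{lecycles}).

\begin{thm}\label{thm:le}
Up to homotopy, $F_f$ is $F_{f_0}$ with $\tau=(\Gamma\cdot V(f))_\0$ cells of dimension $n$ attached.
\end{thm}

\begin{rem}\label{rem:le}
This theorem requires $z_0$ to be prepolar, which for a one-dimensional critical locus means exactly that $\dim_\0\Sigma f_0=0$. It shows that, for any field $k$, the map induced by inclusion,
\[
\iota:\widetilde H_{n-1}(F_{f_0};k)\longrightarrow\widetilde H_{n-1}(F_f;k),
\]
is onto, and is bijective if $\Gamma=\emptyset$. Along a branch of $\Gamma$ we have $df=(\partial f/\partial z_0)\,dz_0$, and comparing orders gives Teissier's formula $\tau=\lambda^0+\gamma^1$ \cite{teissier}. Hence
\begin{equation}\label{eq:euler}
\dim\widetilde H_n(F_f;k)-\dim\widetilde H_{n-1}(F_f;k)=\tau-\mu=\lambda^0-\lambda^1 .
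\end{equation}
\end{rem}

Following \cite{swing}, we speak of the {\bf trivial case} when $\Sigma f$ is a single smooth branch $\nu$, transverse to $V(z_0)$, with $\mu^\circ_\nu=\mu$. The result that we reprove is due to L\^e and Massey \cite{swing,equising}.

\begin{mainthm}
Under the standing hypotheses, each of these conditions implies the other two:
\begin{itemize}
\item[a)] the trivial case holds;
\item[b)] $\widetilde H_{n-1}(F_f;\Z)$ has rank $\lambda^1$;
\item[c)] $\widetilde H_{n-1}(F_f;\Z/p\Z)$ has dimension $\lambda^1$ for some prime $p$.
\end{itemize}
Outside the trivial case, $\rank\widetilde H_{n-1}(F_f;\Z)<\lambda^1$ and $\rank\widetilde H_n(F_f;\Z)<\lambda^0$, and likewise for the dimensions over every $\Z/p\Z$.
\end{mainthm}

Siersma had treated the case $\lambda^1=1$ in \cite{siersmaline}, and had obtained the bound $\sum_\nu\mu_\nu^\circ$ in \cite{siersmavar}. The proof of L\^e and Massey first makes $z_0$ generic. It then uses the swing of \cite{leperron}, a homotopy of paths along the Cerf diagram, to construct $\gamma^1+1$ classes in $H_n(F_f,F_{f_0})$. Their boundaries are shown to be independent by a computation with the intersection diagram of $f_0$, which is connected, even modulo $p$. The case $\Gamma=\emptyset$ is left to the non-splitting theorem \cite{gabrielov,lazzeri,leacampo}. Tib\u ar \cite[\S4]{tibar} independently proved the strict inequality along similar lines, constructing the extra class with the carrousel.

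We construct no relative classes, and look only at $\ker\iota$. A cycle of $f_t$ which vanishes at a point outside $\Sigma f$ lies in $\ker\iota$, because the fibers of $f$ are contractible near that point. If b) or c) holds, these cycles span $\ker\iota$, by a dimension count. But $\ker\iota$ is invariant under the monodromy of $f_0$, and the span of a non-empty proper part of a distinguished basis never is. So there are no such points. The same principle then shows that $f_t$ has only one critical point.

The ingredients are known; our contribution is to show that they suffice. The invariance of $\ker\iota$ is used, in cohomological form, by Massey in \cite{carrousels}, and Tib\u ar makes a similar remark in \cite[\S4]{tibar}. Lemma~\ref{lem:conj} and the idea of its proof go back to Gabrielov \cite{gabrielov} and Lazzeri \cite{lazzeri}. For that lemma, and for the integral form of Lemma~\ref{lem:span}, see \cite[\S3.2]{agv}. We prove both lemmas below.

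\section{The Monodromy of the Slice}\label{sec:slice}

Fix a field $k$ of coefficients for homology. Let $H=\widetilde H_{n-1}(F_{f_0})\cong k^\mu$, and let $h:H\to H$ be the Milnor monodromy of $f_0$.

Choose a small closed ball $B$ about $\0\in\C^{n+1}$, and then a closed disk $\D$ about $0\in\C$ of much smaller radius $\eta$, which define the Milnor fibrations of both $f$ and $f_0$. Put $B_t=B\cap V(z_0-t)$. For $s=(t,a)$ in an open ball $S$ about the origin of $\C\times\C^n$, let
\[
g_s=(f-a_1z_1-\dots-a_nz_n)|_{B_t},\qquad\text{so that } g_{(t,0)}=f_t .
\]
We take $S$ so small that the critical points of each $g_s$ are interior to $B_t$, its critical values are interior to $\D$, and its fibers over $\D$ are transverse to $\partial B_t$. By Ehresmann's theorem, the non-singular fibers $g_s^{-1}(v)$, $(s,v)\in S\times\D$, form a locally trivial bundle. Its base contains $S\times\partial\D$. Since $S$ is contractible, each $\widetilde H_{n-1}(g_s^{-1}(\eta))$ is canonically identified with $H$, and transport around $\partial\D$ is identified with $h$.

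Call $s$ {\it good} if $g_s$ has $\mu$ distinct critical values; its critical points are then non-degenerate. The other parameters form an analytic subset of $S$. For each fixed $t$, generic $a$ are good. Indeed, by Sard's theorem the critical points are generically non-degenerate, and the critical values, as local functions of $a$, then have distinct gradients, namely the values of $-(z_1,\dots,z_n)$ at the critical points.

For a good $s$, join the critical values to $\eta$ by simple arcs in $\D$ which meet only at $\eta$. Each arc gives a vanishing cycle $\Delta_j\in H$, and the loop around that arc gives an automorphism $T_j$ of $H$. We use the following basic facts of Picard--Lefschetz theory (\cite[Chapters 1--2]{agv}, \cite[\S\S1--2]{ebeling}):
\begin{itemize}
\item[i)] $\Delta_1,\dots,\Delta_\mu$ is a basis of $H$, called a {\it distinguished basis};
\item[ii)] $T_jw-w\in k\Delta_j$ for all $w\in H$;
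\item[iii)] the $T_j$ generate the monodromy group $G$ of $g_s$ and, for a suitable numbering, $h=T_\mu\circ\dots\circ T_1$.
\end{itemize}

\begin{lem}\label{lem:conj}
For all $i$ and $j$, some element of $G$ takes $\Delta_i$ to $\pm\Delta_j$.
\end{lem}

\begin{proof}
The critical set of $g_s$ is the fiber over $s$ of the map
\[
\pi=(z_0,\partial f/\partial z_1,\dots,\partial f/\partial z_n):B\to\C^{n+1}.
\]
The restriction $\pi^{-1}(S)\to S$ is a proper finite map between open subsets of $\C^{n+1}$, so each component of $\pi^{-1}(S)$ maps onto $S$. As $\pi^{-1}(\0)$ is one point, $\pi^{-1}(S)$ is connected. It stays connected when we delete the proper analytic subset lying over the parameters which are not good.

We can therefore move the $i$-th critical point of $g_s$ to the $j$-th along a path which lies over a loop of good parameters. The critical values stay distinct, so we may drag the $i$-th arc along with them, keeping its end at $\eta$. Its vanishing cycle varies continuously, and so its class in $H$ remains $\Delta_i$. Thus $\Delta_i$ also vanishes at the $j$-th critical point, along some arc. This arc differs from the $j$-th arc by a loop of regular values, which gives the required element of $G$.
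\end{proof}

\begin{lem}\label{lem:span}
If $W\subseteq H$ is spanned by a subset of a distinguished basis and $h(W)\subseteq W$, then $W=0$ or $W=H$.
\end{lem}

\begin{proof}
Use coordinates with respect to this basis, and put $P_j=T_j\circ\dots\circ T_1$, $P_0=\mathrm{id}$. By ii), $T_i$ changes only the $i$-th coordinate. So the first $j$ coordinates of $P_jw$ are those of $hw$, and the rest are those of $w$. As $W$ is defined by the vanishing of certain coordinates, $P_j(W)\subseteq W$, and equality holds by dimension. Hence every $T_j=P_jP_{j-1}^{-1}$ preserves $W$, and so does $G$. By Lemma~\ref{lem:conj}, if $W$ contains one $\Delta_i$, it contains them all.
\end{proof}

Now fix a small $t\neq0$. The critical points $x$ of $f_t$ may be degenerate, and may share critical values. Let $\mu_x$ be their Milnor numbers. Choose disjoint Milnor balls $N_x\subseteq B_t$ about them, and then disjoint, much smaller disks $\D_c$ about the critical values $c$. Join a point $v_c\in\partial\D_c$ to $\eta$ by a simple arc $p_c$, so that these arcs otherwise avoid the disks and one another. For $x$ with critical value $c$, define the {\it block} $V_x\subseteq H$ to be the image of
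\[
\widetilde H_{n-1}\big(N_x\cap f_t^{-1}(v_c)\big)\longrightarrow
\widetilde H_{n-1}\big(f_t^{-1}(v_c)\big)\xrightarrow{\ \text{transport along }p_c\ }H .
\]

\begin{prop}\label{prop:blocks}
We have $H=\bigoplus_xV_x$ and $\dim V_x=\mu_x$. A sum of blocks which is invariant under $h$ is either $0$ or $H$.
\end{prop}

\begin{proof}
Take a good $s=(t,a)$ with $a$ very small. Then $g_s$ has $\mu_x$ critical points in $N_x$, with values inside $\D_{f(x)}$. Choose arcs which run from the critical values to $v_c$ within $\D_c$, and then side by side along $p_c$. The fibers over $\D_c$, $c=f(x)$, are transverse to $\partial N_x$, so the $\mu_x$ cycles which vanish in $N_x$ can be kept in $N_x$ as far as $v_c$. There they form a distinguished basis for the germ of $f_t$ at $x$. By i), applied to this germ, their classes in $H$ span $V_x$. Thus our distinguished basis of $H$ is a disjoint union of bases of the blocks, and Lemma~\ref{lem:span} applies.
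\end{proof}

\section{The Main Theorem}

The Main Theorem consists of the cases $k=\Q$ and $k=\Z/p\Z$ of the next statement.

\begin{thm}\label{thm:main}
Let $\dim_\0\Sigma f=1$ and $\dim_\0\Sigma f_0=0$, and let $k$ be any field. Then
\[
\dim\widetilde H_{n-1}(F_f;k)\le\lambda^1\qquad\text{and}\qquad\dim\widetilde H_n(F_f;k)\le\lambda^0 .
\]
Both are equalities in the trivial case, and both are strict otherwise.
\end{thm}

\begin{proof}
By \eqref{eq:euler}, we need only consider the first inequality. In the trivial case, $\lambda^1=\mu$. Then $\gamma^1=0$, so $\Gamma=\emptyset$, $\iota$ is bijective, and equality holds.

In general, consider the inclusions
\[
f_t^{-1}(v)\subseteq B\cap f^{-1}(v),
\]
where $v\in\D$ is a regular value of $f_t$. Such a $v$ is non-zero, since $B_t$ meets $\Sigma f\subseteq V(f)$. So both sides form bundles over the set of these $v$. On homology, the inclusions commute with transport along paths, as does any map of bundles. For $v=\eta$ the induced map is $\iota$, as one sees by moving $t$ to $0$. We draw two conclusions about $K=\ker\iota$.

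\smallskip
\noindent{\it $K$ is invariant under $h$.} Transport around $\partial\D$ gives $\iota\circ h=h_f\circ\iota$, where $h_f$ is the Milnor monodromy of $f$.

\smallskip
\noindent{\it $K$ contains $V_x$ whenever $x\notin\Sigma f$.} Since $f$ is a submersion at $x$, some neighborhood of $x$ in $B$ meets all nearby fibers of $f$ in contractible sets. With $N_x$ and $\D_c$ chosen small enough, $c=f(x)$, the set $N_x\cap f_t^{-1}(v_c)$ therefore lies in a contractible subset of $B\cap f^{-1}(v_c)$. Its reduced homology maps to zero there, and transport along $p_c$ gives $\iota(V_x)=0$.

\smallskip
Let $M=\bigoplus_{x\notin\Sigma f}V_x$. As $\iota$ is onto and $M\subseteq K$,
\[
\dim\widetilde H_{n-1}(F_f)=\dim H/K\ \le\ \dim H/M=\sum_{x\in\Sigma f}\mu_x=\lambda^1 .
\]

Suppose that equality holds. Then $M=K$, so $M$ is an $h$-invariant sum of blocks. It is not $H$, since $\lambda^1>0$. By Proposition~\ref{prop:blocks}, $M=0$; that is, every critical point of $f_t$ lies on $\Sigma f$.

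Now $0$ is the only critical value of $f_t$, so $h$ is the transport around $\partial\D_0$, carried to $\eta$ along $p_0$. Over $\partial\D_0$, the local fibers $N_x\cap f_t^{-1}(v)$ form a subbundle, and so each single block $V_x$ is invariant under $h$. By Proposition~\ref{prop:blocks} again, $f_t$ has exactly one critical point $x$, and $\mu_x=\mu$. Hence $\sum_\nu(\nu\cdot V(z_0))_\0=1$. This says that $\Sigma f$ is one smooth branch $\nu$, transverse to $V(z_0)$. As $\mu^\circ_\nu=\mu_x=\mu$, we are in the trivial case.
\end{proof}

\section{Comments and a Counterexample}

Our proof shares two foundations with those of \cite{swing,equising,tibar}: Theorem~\ref{thm:le}, and the conjugacy of vanishing cycles, which enters those papers through the connectivity of the intersection diagram. What has been removed is the whole analysis of how the cells of Theorem~\ref{thm:le} are attached. For this reason, $\Gamma$ need not be reduced, and $(z_0,f)$ need not be injective on it. No intersection number has to be shown to be non-zero, so the characteristic of $k$ plays no role. The last paragraph of the proof of Theorem~\ref{thm:main} takes the place of the non-splitting theorem.

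Proposition~\ref{prop:blocks} does not extend from sums of blocks to arbitrary subspaces, as the simplest non-trivial case shows.

\begin{exm}
Let $f=z_1^2(z_1-z_0)$, so that $\mu=2$ and $\lambda^1=\gamma^1=1$. The fiber $F_{f_0}$ consists of three points $e_1,e_2,e_3$, which the monodromy permutes cyclically. Over $\Z/3\Z$, the class $e_1+e_2+e_3$ spans an invariant line in $H$. The block $M$, however, is spanned by a difference of two points, say $e_1-e_2$. Over any field, $K$ must then contain $e_2-e_3$ as well, and so $\widetilde H_0(F_f)=0$. This agrees with the fact that $F_f$ has the homotopy type of $\C^*$.
\end{exm}

\end{document}
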